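\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}
\title[Wormholes supported by an ideal gas]
{Cylindrically symmetric wormholes supported by an ideal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines exactly when an ideal gas with a frozen-in magnetic
field can support a stationary, cylindrically symmetric wormhole whose two
ends are static Levi-Civita vacua.  The criterion is a single inequality
relating the adiabatic index, the magnetization, and the mass parameters of
the ends.  Whenever it holds, there is a smooth, geodesically complete
solution without thin shells that satisfies the weak, dominant, and strong
energy conditions.  With no magnetic field, such wormholes exist if and only
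if the adiabatic index exceeds $3/2$.  With a strong field, both ends can be
arbitrarily light.  Closed timelike curves are shown to be unavoidable.
\end{abstract}

\maketitle

PACS numbers: 04.20.Jb, 04.20.Gz, 04.40.Nr

\section{Introduction}
A traversable wormhole is a passage between two otherwise separate regions of
spacetime that an observer can cross in either direction.  The static,
spherically symmetric examples of Morris and Thorne~\cite{MT88} violate the
weak energy condition (WEC), and topological censorship~\cite{FSW93} extends
this conclusion to globally hyperbolic, asymptotically flat spacetimes.

Kuhfittig~\cite{pK05} proposed to avoid the violation by making the throat
cylindrical.  His shape function jumps across certain planes, where its
derivative is taken to be one-sided.  This discards terms of the Einstein
tensor containing the square of that derivative and the second derivative,
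so the WEC is not established on those planes.  Bronnikov and
Lemos~\cite{BL09} studied smooth, infinitely long static wormholes and showed
that two flat ends require a negative energy density.  Bronnikov, Krechet, and
Lemos~\cite{BKL13} then observed that rotation favors the formation of a
throat.  For a review see~\cite{BSW20}.

The work closest to ours is that of Refs.~\cite{BK19,BBS19,BKO20}.  These
papers give rotating interiors made of an anisotropic fluid, a stiff fluid,
and a magnetized perfect fluid, respectively.  The interiors have no vacuum
ends, so they are cut off and joined to flat space by thin shells, which are
reported to satisfy the WEC.  We will see in Section~\ref{S:EC} that this
cannot be correct.

In this paper we require the metric to be smooth everywhere and each end to be
exactly the Levi-Civita field of a line mass, with parameter
$0<\sigma_\pm<\frac12$.  The matter is an ideal gas with adiabatic index
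$\Gamma$, whose magnetic field $B$ and energy density $\rho$ obey
$B^2\le\beta\rho$.  It may rotate differentially and also flow along the axis.
The main conclusion is the following; the terms are made precise in
Section~\ref{S:solution}.

\medskip
\noindent\textbf{Theorem.}
\emph{Let $1<\Gamma\le2$, $\beta\ge0$, and $0<\sigma_\pm<\frac12$.  Define
\[
  \Lambda(\sigma)=
  \begin{cases}
     0, & 0<\sigma\le\frac14,\\
     2-(4\sigma-1)^2, & \frac14<\sigma<\frac12.
  \end{cases}
\]
A wormhole of this kind with ends $\sigma_-$ and $\sigma_+$ exists if and only
if
\begin{equation}\label{E:main}
   \beta+(\Gamma-1)\max\{\Lambda(\sigma_-),\Lambda(\sigma_+)\}>1.
\end{equation}
Every such wormhole satisfies the weak, dominant, and strong energy
conditions, is geodesically complete, can be crossed in both directions, and
contains closed timelike curves.}
\medskip

To our knowledge these are the first cylindrical wormholes that join two
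static vacuum ends smoothly by means of a standard matter model obeying all of
these energy conditions.

\section{The solution}\label{S:solution}
We use units with $8\pi G=c=1$ and absorb the factor $4\pi$ into $B^2$.
Consider the line element
\begin{equation}\label{E:line}
   ds^2=dx^2+\gamma_{AB}(x)\,dy^Ady^B,\qquad -\infty<x<\infty,
\end{equation}
where $A,B=0,1,2$ and $\gamma$ is smooth and Lorentzian.  All six components
of $\gamma$ are allowed.  Constant vectors in $y$-space are Killing vectors.
One of them, $\xi$, is made to have closed orbits by identifying $y$ with
$y+2\pi\xi$.  As is usual for rotating cylinders, we call the metric
stationary even if no single Killing vector is timelike for all $x$.

We call (\ref{E:line}) a \emph{wormhole with ends $\sigma_\pm$} if, for all
sufficiently large $\pm x$, it is the Levi-Civita metric
\begin{equation}\label{E:LC}
  ds^2=dx^2-X^{2k_t}dt^2+C^2X^{2k_\phi}d\phi^2+X^{2k_z}dz^2,
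\end{equation}
\[
  (k_t,k_\phi,k_z)=
  \frac{\bigl(2\sigma,\;1-2\sigma,\;-2\sigma(1-2\sigma)\bigr)}
       {1-2\sigma+4\sigma^2},\qquad \sigma=\sigma_\pm .
\]
Here $X=\pm(x-x_\pm)$, and $(t,\phi,z)$ are linear coordinates on $y$-space in
which $\xi=\partial_\phi$.  These coordinates and the constant $C$ may differ
between the ends.  The circumference tends to infinity on both sides.  For
small $\sigma$, the mass per unit length is $\sigma/G$~\cite{BSW20}.  Observe
that
\[
   k_t+k_\phi+k_z=1,\qquad k_z<0<k_t,\qquad 0<k_\phi<1,
\]
and that $k_t\le k_\phi$ precisely when $\sigma\le\frac14$.

The source is described by ideal magnetohydrodynamics~\cite{aL67}:
\begin{equation}\label{E:T}
  T_{\mu\nu}=(\rho+p+B^2)u_\mu u_\nu
     +\bigl(p+\tfrac12B^2\bigr)g_{\mu\nu}-B^2e_\mu e_\nu .
\end{equation}
Here $\bu$ is the four-velocity and $B\be$ is the comoving magnetic field,
with $\be$ a unit vector orthogonal to $\bu$.  For an ideal gas with rest-mass
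density $\rho_0$ we have $\rho=\rho_0+p/w$, where $w=\Gamma-1$.  The
temperature may vary with $x$.  The admissible states are therefore the vacuum
and those with
\begin{equation}\label{E:gas}
   0\le p<w\rho,\qquad B^2\le\beta\rho .
\end{equation}

All quantities depend on $x$ alone.  The radial fluxes of rest mass and of
magnetic field are constant and vanish in the ends, so we take $\bu$ and $\be$
tangent to the surfaces $x=\text{const}$.  Let $\bff$ complete them to an
orthonormal triad on these surfaces.  Conservation of rest mass and of entropy
is then automatic.  The field tensor $F=B\,dx\wedge\bff^\flat$ is closed and
annihilates $\bu$, and the remaining Maxwell equations define the current.
The equations of motion follow from the Bianchi identities, so only the
Einstein equations have to be solved.

Let $V=\sqrt{-\det\gamma}$ and $K=\frac12\gamma^{-1}d\gamma/dx$.  The
Gauss--Codazzi equations give
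\begin{gather}\label{E:Ricci}
  R^A{}_B=-\frac1V\frac{d}{dx}\bigl(VK^A{}_B\bigr),\qquad R_{xA}=0,\\
  G_{xx}=\tfrac12\left[(\tr K)^2-\tr K^2\right].\notag
\end{gather}
We introduce the harmonic coordinate $\ell$ by $dx=V\,d\ell$ and denote
$d/d\ell$ by a dot.  We also introduce an orthonormal triad, the columns of a
matrix $E$, that is parallel along the $x$ lines: $dE/dx=-KE$.  From now on
vectors are given by their components in this triad, and
$\langle\cdot,\cdot\rangle$ is the Minkowski product of signature $(-,+,+)$.
The basic unknown is the self-adjoint operator
\[
   Q=E^{-1}(VK)E .
\]

By Eq.~(\ref{E:Ricci}), $\dot Q$ is $-V^2$ times the tangential part of the
Ricci tensor.  By Eq.~(\ref{E:T}), that part is
\[
   (\rho+p)\,\bu\otimes\bu+B^2\,\bff\otimes\bff+\tfrac12(\rho-p-B^2)I,
\]
where $\bu\otimes\bu$ is the map $v\mapsto\langle\bu,v\rangle\bu$.  With
$\hat\rho=V^2\rho$, $\hat p=V^2p$, and $\hat B=VB$, the Einstein equations
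become
\begin{gather}
  \dot Q=-(\hat\rho+\hat p)\,\bu\otimes\bu-\hat B^2\,\bff\otimes\bff
        +\tfrac12(\hat B^2+\hat p-\hat\rho)I,\label{E:evolution}\\
  \tfrac12\left[(\tr Q)^2-\tr Q^2\right]=\hat p+\tfrac12\hat B^2 .
  \label{E:constraint}
\end{gather}

Conversely, any smooth solution of Eqs.~(\ref{E:evolution}) and
(\ref{E:constraint}) yields a metric.  We solve the linear equation
$\dot E=-EQ$ with $E$ invertible, declare the columns of $E$ orthonormal, and
put $dx=V\,d\ell$.  Conditions (\ref{E:gas}) read the same with or without
hats.  Moreover,
\begin{equation}\label{E:transport}
   \dot V=V\tr Q,\qquad \dot v=Qv,
\end{equation}
where $v$ stands for the components of any Killing vector $v^A\partial_A$.

In a vacuum region $Q$ is constant and the left side of
Eq.~(\ref{E:constraint}) vanishes.  We call such a $Q$ a \emph{vacuum state}.
Suppose that, for large $\pm\ell$,
\begin{equation}\label{E:ends}
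   Q=Q_\pm=\pm c_\pm\diag(k_t,k_\phi,k_z),\qquad c_\pm>0,
\end{equation}
in some orthonormal basis, which depends on the end.  Then
Eq.~(\ref{E:transport}) gives $V=c_\pm X$ and $x\to\pm\infty$, and the Killing
vectors along the three axes have norms proportional to $X^{k_t}$,
$X^{k_\phi}$, and $X^{k_z}$.  So a wormhole is the same thing as a solution
satisfying Eq.~(\ref{E:ends}) for which one Killing vector $\xi$ points along
the $\phi$ axis at both ends.

\section{The energy conditions}\label{S:EC}
In the comoving frame the tensor (\ref{E:T}) is diagonal, with energy density
$\rho+\frac12B^2$ and principal pressures
\[
   p+\tfrac12B^2,\qquad p+\tfrac12B^2,\qquad p-\tfrac12B^2 .
\]
Since $0\le p\le\rho$, no principal pressure exceeds the energy density in
absolute value.  This is the dominant energy condition, which implies the WEC.
The sum of the four quantities is $\rho+3p+B^2\ge0$, so the strong energy
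condition holds as well.  We will also use the fact that
$T_{\mu\nu}k^\mu k^\nu>0$ for every null vector $k\ne0$ wherever $\rho>0$.

We can now explain why the ends are not taken to be flat.  Let $v$ be a null
vector with constant components in the triad.  For arbitrary matter,
Eq.~(\ref{E:Ricci}) gives
\begin{equation}\label{E:null}
   \frac{d}{d\ell}\langle Qv,v\rangle=-V^2\,T(v,v).
\end{equation}
Two flat ends ($\sigma_\pm=0$) have $Q_\pm=\pm c_\pm\be_\pm\otimes\be_\pm$ with
$\be_\pm$ spacelike.  If $v$ is not orthogonal to $\be_+$, then
$\langle Qv,v\rangle$ passes from a nonpositive value to a positive one.  Hence
$T(v,v)<0$ somewhere, and the WEC fails.

Equation~(\ref{E:null}) remains valid across thin shells, with delta functions
on the right, so it applies to the models of Refs.~\cite{BK19,BBS19,BKO20}.
The discrepancy has a simple origin.  The density and pressures of a shell are
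identified there with the eigenvalues of the symmetric matrix $S_{(m)(n)}$,
rather than those of the mixed tensor.  In the notation of Ref.~\cite{BK19},
Eq.~(32), this produces the condition $a+c\ge0$, whereas the two azimuthal null
vectors require $a+c\ge2|d|$.

\section{The threshold}\label{S:threshold}
In this section we show that condition (\ref{E:main}) is necessary.  Suppose a
wormhole is given, and let
\[
   W(\ell)=\frac12\int_{-\infty}^{\ell}(\hat B^2+\hat p-\hat\rho)\,d\ell,
   \qquad W_\infty=W(\infty).
\]
According to Eq.~(\ref{E:evolution}), the quadratic form
$\langle(Q-WI)v,v\rangle$ is nonincreasing in $\ell$ for every fixed $v$.  The
trace of the same equation is $\tr\dot Q=\dot W+2\hat p$, so that
\begin{equation}\label{E:trace}
   c_++c_-=W_\infty+2\int\hat p\,d\ell .
\end{equation}
In particular, matter is present somewhere.

The idea is to compare signatures, as in the spectral theory of operators on
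spaces with an indefinite metric~\cite{GLR05}.  Since $\tr Q$ changes sign, it
vanishes at some $\ell_0$.  Put $W_0=W(\ell_0)$.  By Eq.~(\ref{E:constraint}),
the characteristic polynomial of $Q(\ell_0)$ is
\[
   \mu^3+\bigl(\hat p+\tfrac12\hat B^2\bigr)\mu-\det Q .
\]
It is strictly increasing in $\mu$ and so has exactly one real root $\mu_0$.
The form of $Q(\ell_0)-\mu I$ is therefore nondegenerate for $\mu\ne\mu_0$.
Letting $\mu\to\pm\infty$, we see that its signature is $(+,-,-)$ for
$\mu>\mu_0$ and $(-,+,+)$ for $\mu<\mu_0$.  It follows that \emph{if this form
is nonnegative on some two-plane, then $\mu\le\mu_0$, and if it is nonpositive
on some two-plane, then $\mu\ge\mu_0$.}

For each end, define
\[
   m_\pm=\begin{cases}
      k_\phi, & \sigma_\pm\le\frac14,\\
      k_z, & \sigma_\pm>\frac14.
   \end{cases}
\]
The form of the operator $\diag(k_t,k_\phi,k_z)-m_\pm I$ has diagonal entries
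$m_\pm-k_t$, $k_\phi-m_\pm$, and $k_z-m_\pm$.  It is nonnegative on the
$(t,\phi)$ plane in the first case and on the $(\phi,z)$ plane in the second.
Monotonicity gives the following inequalities between forms:
\begin{align*}
  Q(\ell_0)-(c_+m_+-W_\infty+W_0)I&\ge Q_+-c_+m_+I,\\
  Q(\ell_0)-(W_0-c_-m_-)I&\le Q_-+c_-m_-I .
\end{align*}
The first right side is nonnegative on a two-plane and the second is
nonpositive on a two-plane.  Hence
\[
   c_+m_+-W_\infty+W_0\le\mu_0\le W_0-c_-m_-,
\]
so that $c_+m_++c_-m_-\le W_\infty$.

Let $m=\min\{m_-,m_+\}<1$.  By Eq.~(\ref{E:trace}),
$m\bigl(W_\infty+2\int\hat p\,d\ell\bigr)\le W_\infty$.  Rearranging, we obtain
\begin{equation}\label{E:virial}
   \int_{-\infty}^{\infty}\bigl(B^2+\lambda p-\rho\bigr)\,V\,dx\ge0,
   \qquad \lambda=1-\frac{4m}{1-m}.
\end{equation}
So far no equation of state has been used beyond $\rho\ge0$ and $p\ge0$.

Suppose first that at least one end has $\sigma>\frac14$.  Since
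$k_z/(1-k_z)=-2\sigma(1-2\sigma)$, we find
$\lambda=\max\{\Lambda(\sigma_-),\Lambda(\sigma_+)\}>0$.  By (\ref{E:gas}), the
quantity in parentheses in (\ref{E:virial}) is strictly less than
$(\beta+w\lambda-1)\rho$ wherever $\rho>0$.  Hence $\beta+w\lambda>1$, which is
(\ref{E:main}).

Suppose next that both ends have $\sigma\le\frac14$.  Then $m>\frac12$ and
$\lambda<0$.  If $\beta\le1$, inequality (\ref{E:virial}) forces $p\equiv0$ and
$B^2\equiv\rho$.  But then the right side of Eq.~(\ref{E:trace}) vanishes, which
is impossible.  Hence $\beta>1$, which is again (\ref{E:main}).

\section{The layers}\label{S:layers}
To prove the converse we build the wormhole from layers of gas.  A \emph{layer}
is a smooth solution of Eqs.~(\ref{E:evolution}) and (\ref{E:constraint}) on a
closed interval that obeys (\ref{E:gas}) in the interior, and whose density,
pressure, and field vanish to all orders at the edges.  Layers can thus be
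joined smoothly to vacuum regions of any width.  Two kinds are needed.  Both
use the profile
\[
   r(\zeta)=r_0\exp\left(-\frac{1}{\zeta(1-\zeta)}\right),\quad
   0\le\zeta\le1,\qquad \int_0^1r\,d\zeta=1 .
\]

We say that $Q$ is in \emph{block form} if it has a unit spacelike eigenvector
$\be$.  Let $\kappa$ be the eigenvalue and let $L$ be the invariant plane
orthogonal to $\be$.  In null components $v_\pm=v^0\pm v^1$ on $L$,
\[
   (Qv)_+=\tfrac12\Theta v_++av_-,\qquad (Qv)_-=\tfrac12\Theta v_-+bv_+ .
\]
The eigenvalues on $L$ are $\frac12\Theta\pm\sqrt{ab}$.  If $ab>0$, there is a
timelike eigenvector.  It belongs to the larger eigenvalue if $a,b>0$ and to
the smaller if $a,b<0$.  If $ab<0$, the eigenvalues are complex.  A vacuum state
with complex eigenvalues is always in block form, and we call it a \emph{Lewis
state}, since locally it describes the Lewis class of vacuum
solutions~\cite{tL32,BSW20}.

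Let the magnetic field point along a constant $\be$, and let $\bu$ lie in $L$
with $u_\pm=e^{\pm\chi}$.  Then block form is preserved, and the field equations
reduce to
\begin{gather}
  \dot\Theta=2\hat p,\qquad
  \dot\kappa=\tfrac12(\hat B^2+\hat p-\hat\rho),\label{E:block1}\\
  \dot a=\tfrac12(\hat\rho+\hat p+\hat B^2)e^{2\chi},\qquad
  \dot b=\tfrac12(\hat\rho+\hat p+\hat B^2)e^{-2\chi},\label{E:block2}\\
  ab=\tfrac14\Theta^2+\Theta\kappa-\hat p-\tfrac12\hat B^2 .\label{E:block3}
\end{gather}
Define
\[
   \nu_*=\frac{\beta+w-1}{4w}\quad\text{if }\beta\le1,\qquad
   \nu_*=\infty\quad\text{if }\beta>1 .
\]

\subsection*{The hot layer}
\emph{Start from a vacuum state in block form, with values $\Theta_0$ and
$\kappa_0$, and with either $a,b<0$ or $ab<0$.  Suppose that}
\begin{equation}\label{E:slope}
   \Theta_1>\Theta_0,\qquad
   \nu:=\frac{\kappa_1-\kappa_0}{\Theta_1-\Theta_0}<\nu_* .
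\end{equation}
\emph{Then a layer in block form, with the same $\be$, leads to a vacuum state
with values $\Theta_1$ and $\kappa_1$.  If
$\frac14\Theta_1^2+\Theta_1\kappa_1>0$, this state has $a,b>0$.}

To see this, we first choose $\bar w>0$ and $\bar\beta\ge0$ with
\[
   \frac{\bar\beta+\bar w-1}{4\bar w}=\nu .
\]
If $\beta>1$, take $\bar w$ small and $\bar\beta=1+(4\nu-1)\bar w$.  If
$\beta\le1$, take $(\bar w,\bar\beta)=\theta(w,\beta)$ with $0<\theta<1$; the
left side is then $(\beta+w-1/\theta)/(4w)$, which takes every value below
$\nu_*$.  In either case there is a number $q_*>1$ with $q_*\bar w<w$ and
$q_*\bar\beta\le\beta$.  Next, let
\[
   q(\zeta)=q_j\,\frac{j\zeta^2(1-\zeta)^2}{1+j\zeta^2(1-\zeta)^2},
\]
where the constant $q_j$ is determined by $\int_0^1qr\,d\zeta=1$.  Since
$q_j\to1$ as $j\to\infty$, we can fix $j$ so that $q\le q_*$.

On an interval $0\le\ell\le\delta$, put $\zeta=\ell/\delta$ and
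\begin{equation}\label{E:profiles}
  \hat\rho=\frac{Ar}{\delta},\qquad \hat p=\bar wq\hat\rho,\qquad
  \hat B^2=\bar\beta q\hat\rho,\qquad A=\frac{\Theta_1-\Theta_0}{2\bar w}.
\end{equation}
These functions obey (\ref{E:gas}).  They and $\hat B$ are smooth and vanish to
all orders at the edges.  Equations~(\ref{E:block1}) now determine
$\Theta(\zeta)$ and $\kappa(\zeta)$ independently of $\delta$, with final values
$\Theta_1$ and $\kappa_1$.

It remains to find $a$, $b$, and $\chi$.  Let a prime denote $d/d\zeta$, and put
\begin{gather*}
   n=\tfrac12Ar\left[1+(\bar w+\bar\beta)q\right],\\
   D=\tfrac14\Theta^2+\Theta\kappa
      -\frac{A}{\delta}\bigl(\bar w+\tfrac12\bar\beta\bigr)qr,
   \qquad h=\frac{D'}{n}.
\end{gather*}
We have to solve $a'=ne^{2\chi}$, $b'=ne^{-2\chi}$, and $ab=D$.  The function
$h$ is smooth on the closed interval $[0,1]$, because $\Theta'/r$, $\kappa'/r$,
and
\[
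   \frac{(qr)'}{r}=q'+\frac{(1-2\zeta)\,q}{\zeta^2(1-\zeta)^2}
\]
are smooth there.  The last expression equals $jq_j$ at $\zeta=0$ and $-jq_j$ at
$\zeta=1$.  So as $\delta\to0$, we have $h\to-\infty$ uniformly on a fixed
neighborhood of $0$ and $h\to+\infty$ uniformly on a fixed neighborhood of $1$.
On the rest of the interval $D\to-\infty$ uniformly.  Everywhere, $D$ is bounded
above independently of $\delta$.  We can therefore fix $\delta$ so that
\[
   h^2-4D>0\ \text{ on }[0,1],\qquad h(0)<0<h(1).
\]

Now let $\omega=\sqrt{h^2-4D}$ and define
\begin{equation}\label{E:explicit}
  \chi'=\frac{2n-h'}{2\omega},\qquad
  a=\tfrac12(h+\omega)e^{2\chi},\qquad b=\tfrac12(h-\omega)e^{-2\chi}.
\end{equation}
Clearly $ab=D$.  Also $h'=2n-2\omega\chi'$, and $\omega\omega'=h(h'-2n)$ gives
$\omega'=-2h\chi'$.  Substituting, we obtain $a'=ne^{2\chi}$ and
$b'=ne^{-2\chi}$, as required.

At $\zeta=0$, $D$ equals the given initial value of $ab$.  If it is positive,
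then $h(0)<0$ makes both $a$ and $b$ negative.  If it is negative, then $a>0>b$,
which can be arranged for the initial state by reversing the sign of $v^1$.  In
both cases the constant $\chi(0)$ can be chosen to match the initial state.
Finally, if $D(1)>0$, then $h(1)>0$ makes both $a$ and $b$ positive.  Observe
that $\chi$ is smooth up to the edges, so the flow has a bounded Lorentz factor.

\subsection*{The dust layer}
For any layer, let $U$ be the matrix that carries the components of Killing
vectors across it, according to Eq.~(\ref{E:transport}).  A hot layer preserves
the direction $\be$ and the plane $L$.  The second kind of layer moves both.

\emph{From any Lewis state $Q_1$, a layer of dust leads to a Lewis state $Q_2$,
as close to $Q_1$ as we please, such that}
\begin{equation}\label{E:tilt}
   U\be_1\ \text{is not parallel to}\ \be_2,\qquad UL_1\ne L_2 .
\end{equation}

Let $\bu_\chi$ be the unit vector in $L_1$ with null components $e^{\pm\chi}$.
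Fix $\psi\ne0$ and put $\bu=\cosh\psi\,\bu_\chi+\sinh\psi\,\be_1$.  Then
\[
   \langle Q_1\bu,\bu\rangle=\kappa\sinh^2\psi
     -\tfrac12\bigl(\Theta+ae^{-2\chi}+be^{2\chi}\bigr)\cosh^2\psi .
\]
Since $ab<0$, this function of $\chi$ takes every real value and has a
nonvanishing derivative.  By the implicit function theorem, there is a smooth
choice $\bu=\bu(Q)$ of the same form with $\langle Q\bu,\bu\rangle=0$ for all $Q$
near $Q_1$.

Take $p=B=0$ and $\hat\rho=(\epsilon/\delta)\,r(\ell/\delta)$, and solve
Eq.~(\ref{E:evolution}),
\[
   \dot Q=-\hat\rho\,\bigl(\bu\otimes\bu+\tfrac12I\bigr),\qquad Q(0)=Q_1 .
\]
For small $\epsilon$ the solution stays near $Q_1$ on $[0,\delta]$.  The
derivative of the left side of Eq.~(\ref{E:constraint}) is
\[
   \tr Q\,\tr\dot Q-\tr(Q\dot Q)=\hat\rho\,\langle Q\bu,\bu\rangle=0,
\]
so the constraint holds throughout.  Thus $Q_2=Q(\delta)$ is a Lewis state.

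Let $U(\ell)$ solve $\dot U=QU$ with $U(0)=I$.  The derivative of $U^{-1}QU$ is
$U^{-1}\dot QU$.  Hence, as $\epsilon$ and $\delta$ tend to zero,
\[
   U^{-1}Q_2U=Q_1-\epsilon\bigl(\bu\otimes\bu+\tfrac12I+o(1)\bigr),
   \qquad \bu=\bu(Q_1).
\]
The operator $\bu\otimes\bu$ sends $\be_1$ to $\sinh\psi\,\bu$, which is not
parallel to $\be_1$.  It sends $\bu_\chi$ to $-\cosh\psi\,\bu$, which is not in
$L_1$.  So for small $\epsilon$ and $\delta$, neither the line of $\be_1$ nor
the plane $L_1$ is invariant under $U^{-1}Q_2U$.  This proves (\ref{E:tilt}).

\section{The throat}\label{S:throat}
We now assume (\ref{E:main}) and assemble the wormhole.  We start on the left
from
\[
   Q_-=-\diag\bigl(2\sigma_-,\;1-2\sigma_-,\;-2\sigma_-(1-2\sigma_-)\bigr),
\]
and we let $\xi$ be a Killing vector along the $\phi$ axis.  With $\be$ along
the same axis, $Q_-$ is in block form, with
\[
   \Theta_0=-4\sigma_-^2,\qquad \kappa_0=-(1-2\sigma_-),\qquad
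   a=b=-2\sigma_-(1-\sigma_-)<0 .
\]

\subsection*{The case $\beta>1$}
Here $\nu_*=\infty$, so a single hot layer leads to $\Theta_1=4\sigma_+^2$ and
$\kappa_1=1-2\sigma_+$.  Since
\[
   \tfrac14\Theta_1^2+\Theta_1\kappa_1=4\sigma_+^2(1-\sigma_+)^2>0,
\]
the final state has $a,b>0$.  Its timelike eigenvalue on $L$ is therefore
$2\sigma_+$, and its spacelike eigenvalue on $L$ is $-2\sigma_+(1-2\sigma_+)$.
This is a state $Q_+$ of the form (\ref{E:ends}), with $\be$ as its $\phi$ axis.
Since $\xi$ stays parallel to $\be$, we have a wormhole.

The gas in this solution flows along the axis and the magnetic field is
azimuthal, as in a $z$-pinch with sheared flow.  The circles generated by $\xi$
are everywhere spacelike.  Their circumference tends to infinity on both sides
and attains a positive minimum inside the layer, which is the throat.

\subsection*{The case $\beta\le1$}
After reversing $x$ if necessary, condition (\ref{E:main}) says that
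$\sigma_+>\frac14$ and
\[
   \nu_+:=-2\sigma_+(1-2\sigma_+)<\nu_* .
\]
In this case $\be$ will become the $z$ axis of the right end, so $\xi$ has to be
steered from the direction of $\be$ into the plane $L$.  We use four layers.

The first is a hot layer leading from $Q_-$ to a state $Q_1$ with $\Theta_1=1$.
We take $\kappa_1$ so negative that (\ref{E:slope}) holds and
$\kappa_1<-\frac14$.  Then $Q_1$ is a Lewis state, and $\xi$ is parallel to
$\be_1$.  The second and third are dust layers, leading to Lewis states $Q_2$
and $Q_3$.  We take them weak enough that $\kappa_i<0<\Theta_i$ for $i=2,3$.

The fourth is a hot layer leading from $Q_3$ to
$(\Theta,\kappa)=\theta(1,\nu_+)$.  As $\theta\to\infty$, the ratio in
(\ref{E:slope}) tends to $\nu_+<\nu_*$, so this layer exists for large $\theta$.
Since
\[
   \tfrac14\Theta^2+\Theta\kappa=\tfrac14\theta^2(4\sigma_+-1)^2>0,
\]
the final state has $a,b>0$.  Its timelike eigenvalue on $L_3$ is
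$2\sigma_+\theta$, its spacelike eigenvalue on $L_3$ is $(1-2\sigma_+)\theta$,
and its eigenvalue along $\be_3$ is $\nu_+\theta$.  This is a state $Q_+$ of the
form (\ref{E:ends}), whose $\phi$ axis lies in $L_3$.

We still have to make $\xi$ arrive along that axis.  To do so, insert a vacuum
gap of width $\ell_2$ after the second layer and one of width $\ell_3$ after the
third.  Since $Q$ is constant in a gap, the four layers remain solutions.  The
gaps act on $\xi$ by the matrices $\exp(\ell_iQ_i)$.

Let $v$ be the components of $\xi$ on leaving the second layer, and let $U$ be
the transport matrix of the third.  By (\ref{E:tilt}), $v$ has a nonzero
component in $L_2$, and the linear function $\langle\be_3,U\,\cdot\,\rangle$
does not vanish identically on $L_2$.  The eigenvalues of $Q_2$ on $L_2$ are
$\frac12\Theta_2\pm i\Omega$ with $\Omega\ne0$.  Therefore
\[
  \bigl\langle\be_3,\,U\exp(\ell_2Q_2)v\bigr\rangle
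   =A_1e^{\kappa_2\ell_2}+A_2e^{\Theta_2\ell_2/2}\cos(\Omega\ell_2+\vartheta)
\]
with $A_2\ne0$.  Because $\kappa_2<0<\Theta_2$, this expression vanishes for some
$\ell_2>0$.  With that choice, $\xi$ lies in $L_3$ on leaving the third layer.

The eigenvalues of $Q_3$ on $L_3$ are also complex.  So as $\ell_3$ increases,
$\exp(\ell_3Q_3)$ turns $\xi$ through every direction in $L_3$.  The fourth layer
maps $L_3$ onto itself by a fixed invertible matrix.  We can therefore choose
$\ell_3>0$ so that $\xi$ arrives along the $\phi$ axis of $Q_+$.  This completes
the proof that condition (\ref{E:main}) is sufficient.

In this case the circles need not remain spacelike between the ends.  The throat
can be located at the positive minimum of $V$, which exists because
$V\to\infty$ on both sides.

\section{Traversability}
Along any geodesic the momenta $P_A$ are constant, and with affine parameter
$\tau$,
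\[
  \left(\frac{dx}{d\tau}\right)^2=\text{const}-\gamma^{AB}P_AP_B,\qquad
  \frac{dy^A}{d\tau}=\gamma^{AB}P_B .
\]
In the ends, $-\gamma^{AB}P_AP_B\le P_t^2X^{-2k_t}$, which is bounded as
$X\to\infty$.  So $dx/d\tau$ is bounded, and $x$ stays in a compact interval for
bounded $\tau$.  Then $dy^A/d\tau$ stays bounded as well.  Hence every geodesic
is complete.

Let $E_0$ be the timelike vector of the triad.  The vector fields
$2E_0\pm\partial_x$ are timelike and future directed.  Their integral curves lead
from any value of $x$ to any other in finite proper time, so there are no
horizons between the ends.  Multiplying the metric by a constant $R^2$ preserves
$\sigma_\pm$ and the conditions (\ref{E:gas}).  On a given trip between two
stations, it divides the traveler's acceleration by $R$ and the tidal curvature
by $R^2$.  The acceleration and tidal constraints of Ref.~\cite{MT88} are
therefore met by a sufficiently large wormhole.

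\section{Further Discussion}
The price of these solutions is a loss of causality.  It is known that rotating
cylinders can tip the light cones over~\cite{fT74}, and that such twisting can
help to satisfy the energy conditions~\cite{mN07}.  We now show that
\emph{every} wormhole in our class contains closed timelike curves.  The main
tool is the focusing argument that underlies topological
censorship~\cite{FSW93}.

Let $\mathcal K$ be the convex cone in $y$-space generated by the future
timelike vectors of all the metrics $\gamma(x)$.  Suppose that
$\mathcal K\ne\mathbb R^3$.  Then some constant covector $P_A\ne0$ is nonnegative
on $\mathcal K$, so that $N^2=-\gamma^{AB}P_AP_B\ge0$ for all $x$.

Assume first that $N>0$ on some maximal interval $J$.  There the closed one-form
$N\,dx+P_A\,dy^A$ defines a twist-free null geodesic congruence, with tangent $k$
and expansion $d\ln(VN)/d\tau$.  Its affine parameter, given by $d\tau=dx/N$,
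covers the whole real line.  Indeed, $N$ is bounded, and at a finite endpoint
$x_0$ of $J$ the smooth nonnegative function $N^2$ vanishes to second order, so
that $N=O(|x-x_0|)$.  By the Raychaudhuri equation, $\sqrt{VN}$ is a concave
function of $\tau$.  Being positive, it is constant, and $T(k,k)=0$.  Since $VN$
is a positive constant, $J$ has no finite endpoint.  Thus $\rho\equiv0$, which
contradicts Eq.~(\ref{E:trace}).

It follows that $N\equiv0$.  The triad components of $P$ obey $\dot P=-QP$.
Differentiating $\langle P,P\rangle=0$ twice gives $\langle QP,P\rangle=0$ and
\[
   \langle\dot QP,P\rangle=2\langle QP,QP\rangle .
\]
The right side is nonnegative, because $QP$ is orthogonal to a null vector.  The
left side equals $-V^2T(P,P)$, which is negative in the gas.  This contradiction
shows that $\mathcal K=\mathbb R^3$.

So there are finitely many vectors $v_i$, future timelike at positions $x_i$,
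whose nonnegative combinations fill $y$-space.  Take a future timelike curve that
visits every $x_i$ and returns to its initial value of $x$.  Write the negative
of its displacement in $y$ as $\sum t_iv_i$ with $t_i\ge0$.  Inserting the
segment $t_iv_i$ at each $x_i$, and translating the rest of the curve
accordingly, produces a closed timelike curve.  The argument also shows that no
causal geodesic runs through all values of $x$, since its momentum would give
$N^2\ge0$ everywhere.

Some special cases of condition (\ref{E:main}) are worth noting.  An unmagnetized
gas ($\beta=0$) supports a wormhole if and only if $\Gamma>\frac32$ and one end
satisfies
\[
   \frac14<\sigma<\frac14\left(1+\sqrt{2-\frac{1}{\Gamma-1}}\right).
\]
The other end can then be arbitrarily light.  A gas with $\Gamma=\frac43$
supports some wormhole if and only if $\beta>\frac13$.  Two ends with
$\sigma_\pm\le\frac14$ can be joined if and only if $\beta>1$, whatever the
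adiabatic index.

We have not prescribed the constants $C$ in Eq.~(\ref{E:LC}) or the relative
motion of the two ends.  The question of stability is also left open.

\section{Conclusion}
An ideal gas with a frozen-in magnetic field can join two static Levi-Civita
vacua through a cylindrical wormhole precisely when condition (\ref{E:main})
holds.  The solutions are smooth and geodesically complete.  They need neither
thin shells nor one-sided derivatives, and they satisfy the weak, dominant, and
strong energy conditions at every point.  Their ends are not flat and they
contain closed timelike curves, but within the class considered neither feature
can be avoided.

\end{document}
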